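\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{listings}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\DeclareMathOperator{\mis}{mis}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\cost}{cost}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Maximal Independent Sets of Sparse Graphs\\ in Constant Amortized Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that the $M$ maximal independent sets of an $n$-vertex graph of bounded degeneracy can be generated deterministically in total time $O(n+M)$, with linear space and polynomial delay. Each set is held in a compact form that answers membership queries in constant time. The best previous bound was $O(n)$ per set, even for planar graphs. If every vertex that enters or leaves the set must be reported, our algorithm takes amortized time $O(n/\log M)$ per set. When no two vertices have the same neighbors, this is $O(1)$ for minor-closed and bounded expansion families, and $O(n^{1-1/k})$ for $k$-orientable graphs. Each of these amortized bounds is optimal up to a constant factor.
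\end{abstract}

\section{Introduction}

We study the time needed to generate all maximal independent sets of a sparse graph. For an arbitrary graph with $n$ vertices and $m$ edges, Tsukiyama et al.~\cite{Tsu} achieved time $O(nm)$ per set. Later algorithms are faster on dense graphs~\cite{MakUno,ComRiz} or need less memory~\cite{Con}. Eppstein~\cite{Epp} obtained time $O(n)$ per set for minor-closed graph families, and $O(n^{2-1/k})$ per set for \emph{$k$-orientable} graphs, those having an orientation with all out-degrees at most~$k$. The second bound can also be lowered to $O(n)$, by the method of Chiba and Nishizeki~\cite{ChiNis}: if the algorithm of Tsukiyama et al.\ processes vertices in order of increasing degree, its time per set is $O(n+\sum_{uv\in E}\min(\deg u,\deg v))=O(n+km)$. Constant amortized time is known for graphs of bounded degree~\cite{Epp}, and for sparse graphs when the independent sets need not be maximal~\cite{Kur}. For maximal independent sets we know of no previous bound below $O(n)$ per set that applies to all planar graphs.

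We achieve constant amortized time on $k$-orientable graphs for every fixed~$k$. This covers all families of bounded degeneracy or arboricity, and so all the families in Eppstein's theorems. As in the bounded degree case, there is no time to print each set in full, and we consider two ways of delivering the sets. In \emph{compact form}, the algorithm reports the changes to the part of the current set that lies in a fixed vertex cover, and can tell in constant time whether any given vertex of the graph is in the set. We generate all $M$ sets in this form in time $O(n+M)$. In \emph{difference form}, the algorithm reports every vertex that enters or leaves the set. Here our time is $O(n/\log M)$ per set. If vertices with equal neighborhoods are reported as a single unit, we obtain $O(1)$ per set for minor-closed families and $O(n^{1-1/k})$ for $k$-orientable graphs, in each case a factor of $n$ below the bound in~\cite{Epp}. We also show that the size of the output alone can be as large as these bounds.

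We search the tree of Tsukiyama et al., with two additions. The first is a vertex ordering under which the number of nodes $t$ levels above the leaves is exponentially small in $t$, relative to~$M$. The second is a data structure with which such a node takes time polynomial in $t$ on average, however large the graph is. Charging the few expensive nodes of a search tree to its many cheap ones is an established technique, treated systematically by Uno~\cite{Uno}. His condition is imposed at every node, whereas we compare whole levels, using properties of a uniformly random maximal independent set.

Throughout, $G=(V,E)$ is a $k$-orientable graph with at least one edge, so any $s$ of its vertices span at most $ks$ edges. We store an orientation with out-degrees at most $2k$, which can be found in linear time~\cite{MatBec}. We work on a word RAM, logarithms are binary, and hidden constants may depend on~$k$. We write $N(u)$ for the set of neighbors of $u$ in $G$, and $N(X)=\bigcup_{u\in X}N(u)$. For $U\subseteq V$, the family of maximal independent sets of $G[U]$ is $\cM(U)$, and $\mis(U)=|\cM(U)|$. Thus $M=\mis(V)\ge 2$.

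\section{Reverse Search}
\label{sec:tree}

We recall the tree of Tsukiyama et al.~\cite{Tsu}, defining it by a parent rule in the manner of Avis and Fukuda~\cite{AviFuk}. Fix an ordering of $V$. Let $Z_t$ consist of its last $t$ vertices, and let $U_t=V\setminus Z_t$. The \emph{completion} of an independent set in $G[U]$ is formed by scanning $U$ in order and adding each vertex that has no neighbor in the current set.

The nodes at \emph{height} $t$ are the members of $\cM(U_t)$; let $M_t$ be their number. The nodes at height $0$ are the sets we want. For $t\ge1$ let $v$ be the first vertex of $Z_t$, so that $U_{t-1}=U_t\cup\{v\}$. The parent of a node $T$ at height $t-1$ is the completion of $T\setminus\{v\}$ in $G[U_t]$.

Given a node $S$ at height $t$, put $S^+=(S\setminus N(v))\cup\{v\}$. We say that $y\in U_t\setminus S$ \emph{obstructs} $v$ if $N(y)\cap S\subseteq N(v)$, and in addition either $y\notin N(v)$ or $y$ precedes all of its neighbors in~$S$.

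\begin{lemma}
\label{lem:children}
The only possible children of $S$ are $S$ and $S^+$. The first is a child if and only if $v$ has a neighbor in $S$, and the second is a child if and only if no vertex obstructs~$v$. In particular, $M_t\le M_{t-1}$.
\end{lemma}

\begin{proof}
A child that omits $v$ is already maximal in $G[U_t]$, so it equals $S$, and $S$ is maximal in $G[U_{t-1}]$ exactly when $v$ has a neighbor in~$S$. A child that contains $v$ is a subset of the independent set $S^+$, so it equals~$S^+$.

Consider the vertices $y\in U_t\setminus S$ with $N(y)\cap S\subseteq N(v)$. The set $S^+$ is maximal exactly when all of them are adjacent to~$v$. The completion of $S\setminus N(v)$ is $S$ exactly when the scan rejects all of them, that is, when each has an earlier neighbor in~$S$. Together these conditions say that nothing obstructs~$v$. If $v$ has no neighbor in $S$ then there are no such vertices $y$, so $S$ always has a child.
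\end{proof}

\section{Domination Summaries}
\label{sec:summary}

Looking for an obstruction directly could mean scanning the neighbors of a vertex of high degree. Instead we keep only a sample of the vertices, and thin it out on the way down the tree as vertices become indistinguishable to the rest of the search. A similar reduction is used in frequent itemset mining~\cite{LCM}.

Fix a node $S$ at height~$t$. The \emph{trace} of a vertex $u$ is $\tr(u)=N(u)\cap Z_t$. For $y\in U_t\setminus S$ let
\begin{align*}
\cA(y)&=\{\tr(s): s\in N(y)\cap S\},\\
\cE(y)&=\{\tr(s): s\in N(y)\cap S,\ s\text{ precedes }y\}.
\end{align*}
The \emph{signature} of $y$ is the triple $(\tr(y),\cA(y),\cE(y))$, and $y$ is \emph{exposed} if $\emptyset\notin\cA(y)$. Observe that $y$ obstructs $v$ exactly when every member of $\cA(y)$ contains $v$, and either $v\notin\tr(y)$ or $\cE(y)$ is empty. So obstruction depends only on the signature, and only exposed vertices can obstruct.

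A \emph{summary} of the node is a set $W\subseteq U_t$ with three properties.
\begin{itemize}
\item[(a)] Every nonempty trace of a vertex of $S$ is the trace of a vertex of $S\cap W$.
\item[(b)] Every signature of an exposed vertex is the signature of a vertex of $W\setminus S$.
\item[(c)] For $y\in W\setminus S$, the families $\cA(y)$ and $\cE(y)$ do not change if $S$ is replaced by $S\cap W$ in their definitions.
\end{itemize}
For instance, $U_t$ is a summary.

\begin{lemma}
\label{lem:inherit}
If $W$ is a summary of $S$, and $v$ is the first vertex of $Z_t$, then $W\cup\{v\}$ is a summary of each child of~$S$.
\end{lemma}

\begin{proof}
We use primes for the child, so $\tr'(u)=\tr(u)\setminus\{v\}$. Two vertices of $S$ with the same trace either both belong to the child or both do not. Together with the presence of $v$ in the new summary, this gives~(a).

Next let $y\in U_t\setminus S$. If the child is $S$, then $\cA'(y)$ and $\cE'(y)$ arise from $\cA(y)$ and $\cE(y)$ by deleting $v$ from each member. If the child is $S^+$, they arise by discarding the members that contain $v$ and then, if $v\in\tr(y)$, adding $\tr'(v)$ to the first family. The same rules govern the families computed within the summaries, so (c) is preserved for~$y$. The rules also show that equal signatures stay equal, and that a vertex that is not exposed never becomes exposed. So (b) is preserved for~$y$.

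It remains to check (b) and (c) for the vertices that acquire a signature in this step. If the child is $S$, the only one is $v$, which is in the new summary. Both of its families equal $\{\tr'(s):s\in S,\ v\in\tr(s)\}$, and by (a) this can be computed from $S\cap W$. If the child is $S^+$, they are the vertices $s\in S\cap N(v)$. The only neighbor of such an $s$ in $S^+$ is $v$, which gives~(c). Its signature is $(\tr'(s),\{\tr'(v)\},\emptyset)$, and by (a) some vertex of $S\cap W\cap N(v)$ gets the same one. This gives~(b).
\end{proof}

Let $\tau$ be the number of distinct nonempty traces of vertices of $S$, and $\sigma$ the number of distinct signatures of exposed vertices. To \emph{prune} a summary $W$, we discard everything except
\begin{itemize}
\item one vertex of $S\cap W$ for each nonempty trace,
\item one exposed vertex of $W\setminus S$ for each of the $\sigma$ signatures, and
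\item for each of these exposed vertices $y$ and each member of $\cA(y)$, the earliest neighbor of $y$ in $S\cap W$ having that trace.
\end{itemize}

\begin{lemma}
\label{lem:prune}
Pruning yields a summary with fewer than $(\sigma+1)(\tau+1)$ vertices. Suppose that membership in $S$ can be tested in constant time. Then, given any summary $W$, we can prune it and decide which children $S$ has in time $O(|W|+t)$.
\end{lemma}

\begin{proof}
The three kinds of retained vertices ensure (a), (b) and (c) respectively, and there are at most $\tau+\sigma+\sigma\tau$ of them.

We build $G[W\cup Z_t]$, which has $O(|W|+t)$ edges, by marking its vertices and scanning their outgoing edges. Partition refinement~\cite{PaiTar} groups objects by their membership in given sets, in time linear in the number of objects and the total size of the sets. We first group $S\cap W$ by trace, using the neighborhoods of the vertices of $Z_t$ in this subgraph. We then group $W\setminus S$, using the same neighborhoods and two more sets for each trace class: the vertices with a neighbor in the class, and those with an earlier neighbor in it. Each edge contributes $O(1)$ to the total size of these sets, and by (c) the resulting groups are the signature classes. One more pass over the subgraph selects the retained vertices.

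By (a), $v$ has a neighbor in $S$ if and only if it has one in $S\cap W$. By (b), if any vertex obstructs $v$ then a vertex of $W$ does, and by (c) this can be tested within the subgraph. Lemma~\ref{lem:children} now identifies the children.
\end{proof}

To count traces and signatures we will need a standard fact.

\begin{lemma}
\label{lem:traces}
For $Y\subseteq V$, there are $O((|Y|+1)^k)$ distinct sets $N(u)\cap Y$ with $u\in V$.
\end{lemma}

\begin{proof}
Take an orientation with out-degrees at most~$k$. At most $(k+1)|Y|$ vertices lie in $Y$ or receive an edge from~$Y$. Every other vertex has at most $k$ neighbors in $Y$, and $Y$ has at most $(|Y|+1)^k$ subsets of size at most~$k$.
\end{proof}

\section{Compact Form and Witnesses}
\label{sec:witness}

Let $d=4k$. Greedily choose a maximal independent subset $I$ of the vertices of degree at most $d$, and let $C=V\setminus I$ and $q=|C|$. Then $C$ is a vertex cover. A vertex of $C$ with no neighbor in $I$ has more than $4k$ neighbors in $C$, while the degrees in $G[C]$ sum to at most $2kq$. Hence at least $q/2$ vertices of $C$ have a neighbor in~$I$.

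If $U\supseteq I$ and $S\in\cM(U)$, then a vertex of $I$ belongs to $S$ exactly when none of its at most $d$ neighbors does. So $S\cap C$ determines $S$, and a bit array for $S\cap C$ answers any membership query in constant time. This array is our compact form. It also follows that $M\le 2^q$.

Suppose that each $c\in C$ has an ordered list of its neighbors in~$I$. The \emph{witness} of $c$ in $S$ is the first vertex on this list that belongs to $S$, if there is one. If $x$ is in position $r$ on the list of $c$, we define the weight $\omega(c,x)=4^{-\lfloor\log r\rfloor}$. Then $r^{-2}\le\omega(c,x)\le1$, and the weights on each list sum to at most~$2$.

We will order the lists so that witnesses are usually near the front. Our tool is the sunflower lemma of Erd\H{o}s and Rado~\cite{ErdRad}: among more than $d!\,p^d$ distinct sets of size at most $d$, there are $p+1$ whose pairwise intersections are all equal. For fixed $d$ its usual greedy proof finds them in linear time. The idea of using sunflowers to show that a few terms account for most of a disjunction comes from circuit complexity~\cite{Raz,GopMekRei}. Here the relevant events are not independent, and we use an exchange argument that extends the rule by which Eppstein~\cite{Epp} recovers a child from its parent.

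\begin{lemma}
\label{lem:witness}
There is a constant $\alpha=2^{O(k^2)}$ for which the lists can be ordered as follows. For every $U\supseteq I$, $c\in C$ and $x\in N(c)\cap I$, if $S$ is uniformly random in $\cM(U)$ then
\[
\Pr[x\text{ is the witness of }c\text{ in }S]\le\alpha\,\omega(c,x)^2 .
\]
The ordering takes time $O(\min(n^2,\,n+q^{2k+1}))$ and space $O(n)$.
\end{lemma}

\begin{proof}
Group the vertices of $I$ by neighborhood, in linear time. On the list of $c$, choose one representative of each group and put all other vertices at the end; these are never witnesses. The representatives are placed from back to front. When $r$ of them remain, let $p\ge0$ be the largest integer with $d!\,p^d<r$. Find remaining vertices $x,x_1,\dots,x_p$ whose neighborhoods form a sunflower, and give $x$ position~$r$. The time for one list is quadratic in its number of representatives. These numbers sum to $O(n)$, and each is $O(q^k)$ by Lemma~\ref{lem:traces}, which gives the time bound.

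Let $\cH$ be the family of sets $S\in\cM(U)$ in which this $x$ is the witness of~$c$. Each of them contains $x$ and none of $x_1,\dots,x_p$. For $S\in\cH$ and $J\subseteq\{x_1,\dots,x_p\}$, extend the independent set $(S\setminus N(J))\cup J$ to some $S_J\in\cM(U)$.

We claim that $S_J\cap\{x_1,\dots,x_p\}=J$. Indeed, any $x_j\notin J$ has a neighbor $s\in S$. Since $x\in S$, this neighbor is not adjacent to $x$, and so by the sunflower property it is not adjacent to any $x_i$ with $i\ne j$. Therefore $s\in S_J$ and $x_j\notin S_J$.

Now let $R=S\cap N(J)$. The set $R\cup(S_J\setminus N(R))$ is independent and contains $S$, so it equals~$S$. For fixed $J$ there are at most $2^{d|J|}$ choices of $R$, and hence at least $2^{-d|J|}|\cH|$ distinct sets~$S_J$. By the claim, different choices of $J$ give different sets, so
\[
\mis(U)\ge\sum_J 2^{-d|J|}|\cH|=(1+2^{-d})^p\,|\cH|.
\]
Finally, $r\le d!\,(p+1)^d$. Taking
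\[
\alpha=\max_{p\ge0}\ (d!)^4(p+1)^{4d}(1+2^{-d})^{-p}=2^{O(d^2)},
\]
we get $|\cH|/\mis(U)\le\alpha r^{-4}\le\alpha\,\omega(c,x)^2$.
\end{proof}

From now on the lists are ordered in this way. For $v\in C$, let $F_v(S)$ be the set of vertices of $C$ that have a witness in $S$ adjacent to~$v$. These are the vertices that would lose their witnesses if $v$ were inserted. Define
\[
\load(v)=\sum_{x\in N(v)\cap I}\ \sum_{c\in N(x)}\omega(c,x).
\]
By Lemma~\ref{lem:witness}, for $U\supseteq I$ and uniformly random $S\in\cM(U)$,
\begin{equation}
\label{eq:load}
\mathbb{E}\,|F_v(S)|\le\alpha\load(v).
\end{equation}
Each weight is counted in at most $d$ loads, so the loads sum to at most $2dq$.

\section{Vertex Ordering}
\label{sec:order}

We want the deletion of the last few vertices to reduce the number of maximal independent sets by a constant factor. Deleting one vertex may have no effect, as in a $4$-cycle, so we delete vertices in small blocks.

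Give each $u\in C$ the cost
\[
\cost(u)=|N(u)\cap C|+\load(u)+\frac{q}{n}\deg(u),
\]
and let the cost of a set be the sum of the costs of its vertices. Then $\cost(C)\le 2kq+2dq+2kq=3dq$. For each $v\in C$ with a neighbor in $I$, choose one such neighbor $w_v$ and define the \emph{block}
\[
X_v=\{u\in N(w_v): N(u)\cap I\subseteq N(v)\}.
\]
It is a subset of $C$, contains $v$, and has at most $d$ vertices. We call it \emph{cheap} if its cost is at most $K=12d^2$.

\begin{lemma}
\label{lem:blocks}
In time $O(n)$ we can find $b\ge q/(4d^2)$ pairwise disjoint cheap blocks.
\end{lemma}

\begin{proof}
If $u$ lies in some block, it has a neighbor $x\in I$, and then $u\in X_v$ is possible only for $v\in N(x)$. So each vertex lies in $X_v$ for at most $d$ indices~$v$. The costs of the blocks therefore sum to at most $3d^2q$, and at most $q/4$ of them exceed~$K$. There are at least $q/2$ indices, so at least $q/4$ give cheap blocks. Each block meets $X_v$ for at most $d^2$ indices $v$, so a greedy choice of disjoint cheap blocks finds at least $q/(4d^2)$.

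The costs are rationals of $O(\log n)$ bits, and can all be computed in linear time. To test whether $u\in N(w_v)$ belongs to $X_v$, we count the neighbors of $u$ in $N(v)\cap I$, in time $O(\deg v)$, and compare the count with $|N(u)\cap I|$.
\end{proof}

\begin{lemma}
\label{lem:decay}
Let $X_v$ be a cheap block and let $U\supseteq I\cup X_v$. Suppose that, for uniformly random $S\in\cM(U)$, the set $F_v(S)$ belongs to some fixed family of $f$ sets with probability at least~$\beta$. Then
\[
\mis(U\setminus X_v)\le\Bigl(1-\frac{\beta}{2^{K+d^2}f}\Bigr)\mis(U).
\]
\end{lemma}

\begin{proof}
By the definition of $X_v$, each $u\in N(w_v)\setminus X_v$ has a neighbor $x_u\in I\setminus N(v)$. Let $Q$ consist of $v$ and these vertices $x_u$; it is an independent subset of~$U$. Let $D=N(Q)\cap C$. Since the block is cheap, $|D|\le K+d^2$.

We first show that many members of $\cM(U)$ contain~$Q$. For $S\in\cM(U)$, extend $(S\setminus N(Q))\cup Q$ to some $S'\in\cM(U)$. We claim that a vertex $c\in(C\cap U)\setminus D$ belongs to $S$ if and only if
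\[
c\in S',\qquad c\notin F_v(S),\qquad\text{and}\qquad c\notin N(S\cap D).
\]
If $c\in S$, then $c\in S'$ because $c\notin N(Q)$, and the other two conditions hold because $c$ has no neighbor in~$S$. Conversely, suppose that $c\in S'\setminus S$ and $c\notin N(S\cap D)$. Then $c$ has neighbors in $S$. None of them is in $S'$, so all of them are in~$N(Q)$. None of them is in $D$, so all of them are in $N(Q)\cap I=N(v)\cap I$. Thus $c$ has a witness adjacent to $v$, and $c\in F_v(S)$. This proves the claim.

It follows that the triple $(S',S\cap D,F_v(S))$ determines $S\cap C$, and hence~$S$. So at least $\beta\mis(U)/(2^{K+d^2}f)$ distinct sets occur as $S'$, and all of them contain~$Q$.

Now extend each $R\in\cM(U\setminus X_v)$ to some $T\in\cM(U)$. Then $T\setminus X_v=R$, so these extensions are distinct. It suffices to show that none of them contains~$Q$. If $T\supseteq Q$, then $v$ excludes $w_v$ from $T$, and the vertices $x_u$ exclude all neighbors of $w_v$ outside~$X_v$. But then $w_v$ could be added to $R$, contradicting its maximality.
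\end{proof}

Our ordering of $V$ begins with $I$, continues with the vertices of $C$ outside the $b$ blocks of Lemma~\ref{lem:blocks}, and ends with these blocks, one after another. Since $U_q=I$, there is a single node at height $q$, namely $I$, and we take it as the root.

\begin{lemma}
\label{lem:order}
There is a constant $\rho<1$, depending only on $k$, such that for $0\le t\le q$,
\[
M_t\le 2\rho^tM\qquad\text{and}\qquad\cost(Z_t)\le 12d^3t .
\]
\end{lemma}

\begin{proof}
For a cheap block $X_v$, let $B_v$ be the set of $c\in C$ for which some term $\omega(c,x)$ of $\load(v)$ exceeds $1/(2\alpha K)$. As $\load(v)\le K$, we have $|B_v|\le2\alpha K^2$. Applying Lemma~\ref{lem:witness} to the terms with $c\notin B_v$ gives, for any $U\supseteq I$ and uniformly random $S\in\cM(U)$,
\begin{equation}
\label{eq:half}
\Pr[F_v(S)\not\subseteq B_v]\le\alpha\cdot\frac1{2\alpha K}\cdot\load(v)\le\frac12 .
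\end{equation}
So Lemma~\ref{lem:decay} applies with $\beta=1/2$ and $f=2^{|B_v|}$. Each successive deletion of a block therefore multiplies the number of maximal independent sets by at most $1-\epsilon$, where $\epsilon=2^{-(1+K+d^2+2\alpha K^2)}$.

Let $j=\lfloor t/(4d^3)\rfloor$. Then $j\le b/2$, and the last $j$ blocks lie in $Z_t$ because $jd\le t$. By the monotonicity in Lemma~\ref{lem:children}, $M_t\le(1-\epsilon)^jM\le2\rho^tM$ for $\rho=(1-\epsilon)^{1/(4d^3)}$.

If $t\le b$, each vertex of $Z_t$ lies in a cheap block, so $\cost(Z_t)\le Kt$. Otherwise $q\le4d^2t$, and $\cost(Z_t)\le3dq\le12d^3t$.
\end{proof}

Taking $t=q$, and recalling that $M\le2^q$, we find that
\begin{equation}
\label{eq:count}
\tfrac12\rho^{-q}\le M\le2^q,\qquad\text{so}\qquad q=\Theta(\log M).
\end{equation}

\section{Sparse Independent Sets}
\label{sec:main}

\begin{figure}[t]
\begin{lstlisting}
def search(t):
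    if t == 0:
        output S
        return
    prune W
    v = first vertex of Z(t)
    keep = v has a neighbor in S     # both tests examine
    swap = no vertex obstructs v     # only W and Z(t)
    add v to W
    if keep:
        search(t - 1)
    if swap:
        S = (S \ N(v)) union {v}
        search(t - 1)
        undo the change to S
    undo the changes to W
\end{lstlisting}
\caption{Search with summaries. The sets $S$ and $W$ are global and initially equal to~$I$. The initial call is \texttt{search(q)}.}
\label{fig:search}
\end{figure}

Our algorithm computes the ordering of Section~\ref{sec:order} and then runs the procedure in Figure~\ref{fig:search}. By Lemmas \ref{lem:children}--\ref{lem:prune}, it outputs each maximal independent set once. Some summaries may be large even near the leaves, but on average they are small.

\begin{lemma}
\label{lem:average}
For $1\le t\le q$, the average size of the pruned summaries at height $t$ is $O(t^{2k+1})$.
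\end{lemma}

\begin{proof}
By Lemma~\ref{lem:traces}, $\tau=O(t^k)$ at every node. To bound $\sigma$ at a node $S$, let $Y=Z_t\cup(N(Z_t)\cap C)$, so that $|Y|\le t+\cost(Z_t)=O(t)$. Let $y$ be exposed; this means that all its neighbors in $S$ lie in $N(Z_t)$.

If $y$ has no neighbor in $S\cap I$, then all its neighbors in $S$ lie in~$Y$. Its signature is then determined by $N(y)\cap Y$ and by the number of vertices of $Y$ that precede it. By Lemma~\ref{lem:traces} there are $O(t^{k+1})$ such signatures. If instead $y$ has a neighbor in $S\cap I$, then $y\in C$ and its witness lies in $N(Z_t)$, so $y\in F_z(S)$ for some $z\in Z_t$. Hence
\[
\sigma\le O(t^{k+1})+\sum_{z\in Z_t}|F_z(S)|.
\]
The nodes at height $t$ are all the members of $\cM(U_t)$, so by~\eqref{eq:load} the last sum has average at most $\alpha\cost(Z_t)=O(t)$. The result follows from Lemma~\ref{lem:prune}.
\end{proof}

\begin{theorem}
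\label{thm:main}
Fix $k$, and let $G$ be a $k$-orientable graph with $n$ vertices and $M\ge2$ maximal independent sets. A deterministic algorithm generates these sets in compact form in total time $O(n+M)$, or in difference form in total time $O(Mn/\log M)$. In both cases the space is $O(n)$ and the delay is $O(n^2)$.
\end{theorem}

\begin{proof}
Computing the ordering and pruning the summary of the root take time $O(n+q^{2k+1})$, which is $O(n+M)$ by~\eqref{eq:count}.

Since $I\subseteq U_t$ for all $t\le q$, we can keep $S$ in compact form throughout the search, and test membership in constant time as Lemma~\ref{lem:prune} requires. Consider a node at height $t\ge1$ with pruned summary~$W$. We charge it for its own two tests, for the pruning of $W\cup\{v\}$ by its at most two children, and for undoing that pruning. This takes time $O(|W|+t)$. Changing $S\cap C$ to $S^+\cap C$ and back takes time $O(1+|N(v)\cap C|)$, which is $O(t)$ by the cost bound of Lemma~\ref{lem:order}. By Lemmas \ref{lem:order} and~\ref{lem:average}, the whole search takes time
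\[
\sum_{t=1}^q M_t\cdot O(t^{2k+1})=O\Bigl(M\sum_{t\ge1}\rho^t\,t^{2k+1}\Bigr)=O(M).
\]

For difference form we also store all of $S$ in a bit array, and report its initial value and each change to it. A node at height $t$ then needs additional time $O(1+\deg v)$, where $\deg v\le(n/q)\cost(Z_t)=O(tn/q)$. Summing as before gives $O(n+Mn/q)$, which is $O(Mn/\log M)$. By buffering the changes between consecutive outputs and cancelling opposite ones, we can report exact symmetric differences within the same bounds.

Along a path from the root, each vertex leaves $W$ at most once and leaves $S$ at most once, so the records needed for undoing occupy $O(n)$ space in total. The working storage of Lemma~\ref{lem:prune} is cleared before the recursive calls and is shared by all of them. Finally, preprocessing takes time $O(n^2)$, and between two outputs we pass through $O(q)$ nodes, spending $O(n)$ time at each.
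\end{proof}

Call two vertices \emph{twins} if $N(u)=N(v)$. A maximal independent set contains either all or none of a class of twins. Keeping one vertex from each class takes linear time by partition refinement, and leaves a twin-free induced subgraph whose maximal independent sets correspond bijectively to those of~$G$. The next two corollaries therefore also hold for graphs with twins, after $O(n)$ preprocessing, if each class is reported as a unit.

\begin{corollary}
Let $\mathcal F$ be a family of graphs that excludes a fixed minor or, more generally, has bounded expansion. The maximal independent sets of a twin-free graph in $\mathcal F$ can be generated in difference form in amortized time $O(1)$ per set, with linear space and polynomial delay.
\end{corollary}

\begin{proof}
The graphs in $\mathcal F$ are $k$-orientable for a fixed~$k$. Moreover, for every nonempty vertex set $Y$ in such a graph there are only $O(|Y|)$ distinct sets $N(u)\cap Y$; see \cite[Lemma~1]{Epp} for excluded minors and \cite{Rei} for bounded expansion. The vertices of $I$ have distinct neighborhoods, all contained in $C$, so $n=O(q)$. By~\eqref{eq:count}, $n/\log M=O(1)$.
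\end{proof}

\begin{corollary}
\label{cor:orient}
The maximal independent sets of a twin-free $k$-orientable graph can be generated in difference form in amortized time $O(n^{1-1/k})$ per set, with linear space and polynomial delay.
\end{corollary}

\begin{proof}
The same argument, using Lemma~\ref{lem:traces}, gives $n=O(q^k)$ and so $\log M=\Omega(n^{1/k})$.
\end{proof}

The constant hidden in the time bounds of Theorem~\ref{thm:main} is $2^{O(k^2)}(1-\rho)^{-O(k)}$. With our choice of $\rho$ this is doubly exponential in~$k^2$. Randomization removes one exponential.

\begin{theorem}
If the $b$ blocks are arranged in uniformly random order, then the total time bounds of Theorem~\ref{thm:main} hold in expectation with constant factor $2^{O(k^6)}$.
\end{theorem}

\begin{proof}
Reveal the blocks starting from the end of the ordering. Suppose that fewer than $b/2$ have been revealed, and let $U$ be the set of vertices outside them. Let $X_v$ be the next block, and let $S$ be an independently chosen uniform member of $\cM(U)$. Each $c\in C$ lies in $F_u(S)$ for at most $d$ vertices $u$, so $\mathbb{E}\,|F_v(S)|\le2dq/b\le8d^3$. By Markov's inequality and~\eqref{eq:half}, with probability at least $1/4$ the set $F_v(S)$ is a subset of $B_v$ with at most $32d^3$ elements. There are at most $(|B_v|+1)^{32d^3}=2^{O(k^5)}$ such subsets.

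Applying Lemma~\ref{lem:decay} for each $v$ and averaging, we get $\mathbb{E}\mis(U\setminus X_v)\le(1-\epsilon)\mis(U)$ with $\epsilon=2^{-O(k^5)}$. The proof of Lemma~\ref{lem:order} deletes at most $b/2$ blocks, so it now gives $\mathbb{E}\,M_t\le2\rho^tM$ with $(1-\rho)^{-1}=2^{O(k^5)}$. Since $M_q=1$, \eqref{eq:count} holds for this $\rho$ as well. The cost bound and Lemma~\ref{lem:average} hold for every arrangement of the blocks, so the rest of the analysis is unchanged.
\end{proof}

\section{Lower Bounds}

Time $\Omega(n+M)$ is needed just to read the graph and visit each set. In difference form, our larger bounds are forced by the size of the output, whatever the order of the sets.

\begin{theorem}
For all $h,s\ge1$ there is a forest with $n=h(s+1)$ and $M=2^h$ in which any two maximal independent sets differ in at least $n/\log M$ vertices. For each fixed $k$ there are arbitrarily large twin-free $k$-orientable graphs for which every listing in difference form has size $\Omega(Mn^{1-1/k})$.
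\end{theorem}

\begin{proof}
For the first statement take $h$ disjoint stars with $s$ leaves each. Two maximal independent sets differ on all the vertices of some star.

For the second, start with a set $H$ of $h$ vertices. For each nonempty $e\subseteq H$ with $|e|\le k$, add a vertex $x_e$ with neighborhood~$e$. This graph is twin-free and $k$-orientable, and $n=\Theta(h^k)$. Its maximal independent sets are the $2^h$ sets $S_A=A\cup\{x_e:e\cap A=\emptyset\}$, for $A\subseteq H$. Let $|A|\le h/2$ and $A'\ne A$. Choose $a\in A'\setminus A$ if possible, and otherwise choose $a\in A\setminus A'$. If $e$ consists of $a$ and $k-1$ elements of $H\setminus(A\cup\{a\})$, then $x_e$ lies in exactly one of $S_A$ and $S_{A'}$. So at least half of the maximal independent sets differ from every other one in $\Omega(h^{k-1})=\Omega(n^{1-1/k})$ vertices.
\end{proof}

Amortization is also necessary in difference form. A long path together with a vertex $v$ adjacent to all of it is planar and twin-free, and its maximal independent set $\{v\}$ differs from every other in $\Omega(n)$ vertices.

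\section{Conclusions}

For each fixed $k$, we have determined the amortized time needed to generate the maximal independent sets of $k$-orientable graphs, in both compact and difference form. Our constants are far too large for practical use, and grow faster with $k$ than those of the earlier algorithms~\cite{ChiNis,Epp}. Is total time $k^{O(1)}(n+M)$ possible in compact form?

We have not improved the worst-case delay of the earlier algorithms. The last example rules out constant delay in difference form, but it does not apply to an algorithm that keeps several sets in memory and directs membership queries to one of them. We do not know whether constant delay and polynomial space can be achieved in that way. Finally, it would be interesting to extend the results to graphs that exclude a fixed complete bipartite subgraph. Such graphs still have polynomially many traces on any vertex set, but they need not contain the vertices of bounded degree on which our exchange arguments rely.

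\raggedright
\end{document}
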